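\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\LL}{\breve{\mathcal{L}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title[Real Lagrangians in mirror quintics]{Integral cohomology and geometric decomposition of real Lagrangians in mirror quintics}
\author{Claude}
\date{Autonomous unpublished manuscript}

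\begin{abstract}
A unimodular triangulation $T$ of the two-skeleton of the moment polytope of $\PP^4$ determines a model of the mirror quintic, and a real Lagrangian $S^3\sqcup\LL_T$ in it. We determine the integral cohomology of $\LL_T$ for every $T$, including its $2$-primary part, in terms of Kempe chains in $T$. For the triangulation studied by Arg\"uz and Prince we show that $\LL_T$ is the connected sum of a closed hyperbolic manifold with five copies of $\RP^3$, and that $H^2(\LL_T,\ZZ)\cong\ZZ^{28}\oplus\ZZ_2^{73}$, which corrects their computation. We also give a projective model with the smallest possible group $H^2(\LL_T,\ZZ)\cong \ZZ_2^{101}$, and one in which $\LL_T$ is a hyperbolic rational homology sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mirror $\breve X$ of the quintic threefold is a crepant resolution of a singular toric hypersurface \cite{B}. The resolution depends on a unimodular triangulation $T$ of the two-skeleton of the moment polytope $P$ of $\PP^4$. The same choice specifies a singular torus fibration $\breve X\to B:=\partial P$, by work of Gross \cite{Gross} and Casta\~no-Bernard--Matessi \cite{CBM3}. Fibrewise negation extends to an involution of $\breve X$ \cite{CBMS}. Its fixed locus, the \emph{real Lagrangian}, consists of the zero section and a closed orientable $3$-manifold $\LL_T$, which is a branched cover of $B\cong S^3$ of degree seven.

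Arg\"uz and Prince \cite{AP} studied the integral cohomology of this manifold for the standard triangulation $T_0$. Their spectral sequence describes $H^2(\LL_{T_0},\ZZ)$ up to extensions, and they conclude from a computer calculation that it is a finite group of exponent dividing $2^7$. In this paper we determine the cohomology up to isomorphism, for all triangulations. Reduction modulo $2$ colours the lattice points in each two-dimensional face of $P$ with four colours. In Definition~\ref{def:G} we write down a presentation of an abelian group $G_T$ from the Kempe chains of these colourings.

\begin{theorem}[See Theorem~\ref{thm:general} below]\label{thm:A}
Let $T$ be any unimodular triangulation, and write $G_T\cong\ZZ^b\oplus\ZZ_{2^{k_1}}\oplus\dots\oplus\ZZ_{2^{k_n}}\oplus O$, where all $k_r\geq1$ and $O$ has odd order. Then $H^1(\LL_T,\ZZ)\cong\ZZ^b$ and
\[
H^2(\LL_T,\ZZ)\cong\ZZ^b\oplus\ZZ_2^{101-b-n}\oplus\ZZ_{2^{k_1+1}}\oplus\dots\oplus\ZZ_{2^{k_n+1}}\oplus O.
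\]
\end{theorem}

The proof uses a decomposition of $\LL_T$ into $250$ cubes, constructed in \S\ref{sec:cubes}. This decomposition also gives access to the fundamental group. In \S\ref{sec:geometry} we use it to find the prime summands of $\LL_{T_0}$ and their geometries.

\begin{theorem}[See Proposition~\ref{pro:standard} and Corollary~\ref{cor:standard} below]\label{thm:B}
There is a closed hyperbolic $3$-manifold $N$ such that
\[
\LL_{T_0}\cong N\,\#\,5\,\RP^3 .
\]
Moreover, $H^1(\LL_{T_0},\ZZ)\cong\ZZ^{28}$ and $H^2(\LL_{T_0},\ZZ)\cong\ZZ^{28}\oplus\ZZ_2^{73}$.
\end{theorem}

These groups agree with the mod $2$ Betti number $101$ found in \cite{AP19}. They contradict \cite[Theorem~1.2]{AP}, according to which $\LL_{T_0}$ is a rational homology sphere. We have not examined the code behind that theorem, but Remark~\ref{rem:cocycle} gives a non-zero class in $H^1(\LL_{T_0},\ZZ)$ which can be checked in a few lines. The conclusion of \cite{AP} does hold, in a sharper form, for other resolutions.

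\begin{theorem}[See Proposition~\ref{pro:minimal} and Theorem~\ref{thm:family} below]\label{thm:C}
Each of the following occurs for a projective model of the mirror quintic.
\begin{enumerate}
\item $\LL_T$ is a rational homology sphere with $H^2(\LL_T,\ZZ)\cong\ZZ_2^{101}$. For every other model, the second cohomology surjects onto this group.
\item $\LL_T$ is hyperbolic and $H^2(\LL_T,\ZZ)\cong\ZZ^b\oplus\ZZ_2^{97-b}\oplus\ZZ_4^4$, for any given $b\in\{0,\dots,10\}$. For $b=0$ it is a hyperbolic rational homology sphere.
\end{enumerate}
\end{theorem}

None of the proofs relies on a computer. While Theorem~\ref{thm:A} covers every triangulation, our criterion for hyperbolicity (Theorem~\ref{thm:geometry}) is only a sufficient one, and we do not determine the geometric decomposition of $\LL_T$ for all $T$.

\subsection*{Related work}
The mod $2$ cohomology of these real Lagrangians was studied in \cite{CBM} and computed in \cite{AP19}. Twisted and patchworked versions are treated, also modulo $2$, in \cite{M,MR1,MR2}. The indexing of mod $2$ classes by lattice points, which reappears in \eqref{eq:parity}, is due to \cite{AP}. Other Lagrangian rational homology spheres in mirror quintics were constructed by Mak--Ruddat \cite{MakR}. Real loci of Calabi--Yau threefolds which fibre over the circle appear in \cite{CPS}.

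Our methods are adapted from toric topology. Gluing polytopes by a mod $2$ colouring of their facets goes back to Davis--Januszkiewicz \cite{DJ}. Davis--Januszkiewicz--Scott \cite{DJS} applied Gromov's curvature criteria to the dual cube complexes of such spaces. The shift from $\ZZ_{2^k}$ to $\ZZ_{2^{k+1}}$ in Theorem~\ref{thm:A} parallels the theorem of Cai--Choi \cite{CC} on real toric manifolds.

\section{Models of the mirror quintic and their real Lagrangians}\label{sec:models}

We index coordinates by $I=\ZZ/5$, and the letters $i,j,k,l,m$ denote distinct elements of $I$. Let
\[
P=\Big\{a\in\RR_{\geq0}^I:\sum a_i=5\Big\},\qquad M=\Big\{a\in\ZZ^I:\sum a_i=0\Big\}.
\]
Subtracting $\one=(1,\dots,1)$ identifies $P$ with the reflexive polytope of $\PP^4$ in $M\otimes\RR$. We write $F_i$ for the facet $a_i=0$, and $P_i$ for the opposite vertex. The faces of $P$ of dimensions $0$, $1$ and $2$ will be called \emph{corners}, \emph{sides} and \emph{faces}. We name them by their supports, so that the face $ijk$ is $F_l\cap F_m$. Besides the corners, the two-skeleton of $P$ contains $40$ lattice points in the interiors of sides, and $60$ in the interiors of faces. We call these \emph{side points} and \emph{inner points} respectively.

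\begin{definition}
A \emph{triangulation} $T$ is a choice of unimodular triangulation of each of the ten faces, viewed as one simplicial complex. It is \emph{regular} if there is a function on the two-skeleton whose restriction to each face is concave, with the triangles of $T$ as its domains of linearity. The \emph{standard} triangulation $T_0$ is cut out by the hyperplanes on which some $a_i$ is an integer.
\end{definition}

Regular triangulations give projective crepant resolutions by Batyrev's construction \cite{B}, and we refer to these as \emph{projective models}.

We recall the description of $\LL_T$, see \cite{Gross} and \cite[\S\S3--4]{AP}. The discriminant locus $\Delta\subset B$ is the union of the graphs dual to $T$ in the ten faces. It cuts the two-skeleton into the closed stars $\St(v)$ of the lattice points $v$ in the barycentric subdivision of $T$. The local system $\Lambda$ of integral tangent vectors on $B\setminus\Delta$ equals $\{a\in M:a_l=0\}$ on the interior of $F_l$, and equals $M/\ZZ(v-\one)$ near $\St(v)\setminus\Delta$. The two are identified by projection. Over $B\setminus\Delta$, the manifold $\LL_T$ is the covering formed by the non-zero elements of $\Lambda/2\Lambda$. Its fibre over a point of $\Delta$ is the set of orbits of the local monodromy. As a branched cover of $S^3$, it is orientable.

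Let $V=\ZZ_2^I/\langle\one\rangle$, with generators $e_i$ subject to $\sum e_i=0$. Each $\ep\in V$ has a unique representative $(\ep_i)_{i\in I}$ with $\sum \ep_i=0$, and this identifies $V$ with $M/2M$. The class of $v-\one$ is
\[
\bar v:=\sum a_i(v)e_i\in V,
\]
which we call the \emph{colour} of $v$. The seven sheets over $F_l$ are labelled by the $\ep\neq0$ with $\ep_l=0$. If $v\in F_l\cap F_m$, then $\bar v_l=\bar v_m=1$. Hence passing from $F_l$ to $F_m$ through $\St(v)$ acts on labels by
\begin{equation}\label{eq:crossing}
\ep\longmapsto\ep+\ep_m\bar v .
\end{equation}
The monodromy around the branch of $\Delta$ dual to an edge $vw$ of this face is therefore $\ep\mapsto\ep+\ep_m(\bar v+\bar w)$. This recovers the double transpositions listed in \cite[\S4]{AP}.

\section{A cubical decomposition of $\LL_T$}\label{sec:cubes}

For a simplex $\sigma$ of $T$, possibly empty, let $\langle\sigma\rangle\subset V$ be the span of the colours of its vertices. Let $V_\sigma\supset\langle\sigma\rangle$ be the span of those $e_i$ for which $a_i$ does not vanish identically on $\sigma$. We define $V_f$ in the same way for a face $f$. The vertices of a triangle $\sigma\subset f$ form a $3\times3$ matrix of determinant $\pm5$, so their colours are a basis of $V_\sigma=V_f$. In particular, the colours of the vertices of any simplex are linearly independent.

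\begin{construction}\label{con:cubes}
For each simplex $\sigma$ and each coset $\ep+\langle\sigma\rangle$ with $\ep\notin V_\sigma$, take a cube whose vertex set is this coset and whose edge directions are labelled by the vertices $v$ of $\sigma$. An edge labelled $v$ joins two elements differing by $\bar v$. Identify the faces of this cube with the cubes attached to simplices $\tau\subset\sigma$ and cosets of $\langle\tau\rangle$ in $\ep+\langle\sigma\rangle$. We obtain a cube complex $Y_T$ with vertex set $V\setminus\{0\}$, in which distinct cubes may have the same vertices. The link of the vertex $\ep$ is the simplicial complex
\[
K_\ep=\{\sigma\in T:\ep\notin V_\sigma\}.
\]
\end{construction}

\begin{proposition}\label{pro:cubes}
The manifold $\LL_T$ is homeomorphic to $Y_T$.
\end{proposition}

\begin{proof}
By \S\ref{sec:models}, $\LL_T$ is obtained by gluing the closed tetrahedra $F_l\times\{\ep\}$, where $\ep\neq0$ and $\ep_l=0$, according to \eqref{eq:crossing}. First perform the gluings with $\ep_m=0$. For each $\ep\neq0$ they produce a copy of $B_\ep=\bigcup_{\ep_l=0}F_l$. This is a union of one or three facets, and hence a ball. Its boundary is the union of the faces $F_l\cap F_m$ with $\ep_l\neq\ep_m$. Now $\ep\in V_\sigma$ if and only if the coordinates of $\ep$ outside the support of $\sigma$ are all equal. Hence $\partial B_\ep=K_\ep$.

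The remaining gluings identify $(x,\ep)$ with $(x,\ep+\bar v)$ for $x\in\St(v)\cap K_\ep$. View $B_\ep$ as the cone on $K_\ep$. This cone is the union of the cubes $[0,\frac12]^\sigma$ for $\sigma\in K_\ep$, where the barycentre of $\tau\subset\sigma$ is placed at half the indicator vector of $\tau$. In these coordinates $\St(v)$ is the locus $x_v=\frac12$. The gluings therefore assemble the copies of $[0,\frac12]^\sigma$ indexed by a coset of $\langle\sigma\rangle$ into the corresponding cube of $Y_T$.
\end{proof}

\begin{remark}\label{rem:RP3}
Construction~\ref{con:cubes} also applies to the undivided two-skeleton of $P$, whose vertices $P_i$ have colours $e_i$. The resulting complex $\widetilde Y$ is dual to the decomposition of $\RP^3=\PP\{y\in\RR^I:\sum y_i=0\}$ by the five planes $y_i=0$. Indeed, a cell of this decomposition is given by a set of vanishing coordinates and a non-constant choice of signs for the others, up to overall sign. Thus $H_1(\widetilde Y,\ZZ)\cong\ZZ_2$, and the generator contains an odd number of edges labelled $P_1$.
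\end{remark}

\section{The integral cohomology of $\LL_T$}\label{sec:cohomology}

\subsection{Kempe chains}
The lattice points of a face $f=ijk$ have the four colours $e_i$, $e_j$, $e_k$ and $e_i+e_j+e_k$. Consider the graph on these points formed by the edges of $T$ along which $a_i$ is constant modulo $2$. A connected component of this graph, possibly a single point, is a \emph{Kempe chain of type $(f,i)$}. It is \emph{even} or \emph{odd} according to the parity of $a_i$. Chains of different types are regarded as different.

For a point $p$ in the interior of the side $ij$, let $A_p$ be the free abelian group on symbols $y_p^k,y_p^l,y_p^m$. Let $D_p\subset A_p$ consist of the elements with even coefficient sum. It has the basis
\[
s_p^k=y_p^l+y_p^m,\qquad s_p^l=y_p^k+y_p^m,\qquad s_p^m=y_p^k+y_p^l .
\]

\begin{definition}\label{def:G}
For each face, fix an order $(l,m)$ of the two indices outside its support. The group $G_T$ is the quotient of $\bigoplus_pD_p\oplus\bigoplus_R\ZZ r_R$, where $p$ runs over side points and $R$ over Kempe chains, by the following relations.
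\begin{enumerate}
\item If $R$ contains a corner, then $r_R=0$.
\item If $R$ has type $(ijk,i)$ and contains a side point $p$ of the side $ij$, then
\[
r_R=\begin{cases}y_p^l+y_p^m=s_p^k&\text{if $R$ is even,}\\ y_p^l-y_p^m=s_p^m-s_p^l&\text{if $R$ is odd.}\end{cases}
\]
\end{enumerate}
In (2), $ij$ is either of the two sides of the face through $P_i$.
\end{definition}

Reversing an order $(l,m)$ only changes the signs of some generators $r_R$, so it does not affect $G_T$.

\begin{theorem}\label{thm:general}
For every triangulation $T$ we have
\[
H^2(\LL_T,\ZZ)\cong H_1(\LL_T,\ZZ)\cong\ZZ_2\oplus Q,\qquad\text{where}\quad Q/2Q\cong\ZZ_2^{100}\quad\text{and}\quad 2Q\cong G_T .
\]
Consequently the cohomology groups of $\LL_T$ are as stated in Theorem~\ref{thm:A}.
\end{theorem}

We divide the proof into three lemmas. For $\ep\notin V_v$, let $[v,\ep]$ be the edge of $Y_T$ labelled $v$ which runs from $\ep$ to $\ep+\bar v$. The group of cellular $1$-chains modulo boundaries is generated by these symbols, with relations
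\begin{align}
[v,\ep+\bar v]&=-[v,\ep],\label{eq:R1}\\
[v,\ep]-[v,\ep+\bar w]&=[w,\ep]-[w,\ep+\bar v]\qquad(vw\in T,\ \ep\notin V_{vw}).\label{eq:R2}
\end{align}
The edges labelled by corners form a connected graph $\Gamma$ containing every vertex, namely the one-skeleton of $\widetilde Y$. We set $Q=H_1(Y_T,\Gamma;\ZZ)$. This group is obtained by adding the relations $[P_i,\ep]=0$.

\begin{lemma}\label{lem:split}
We have $H_1(Y_T,\ZZ)\cong\ZZ_2\oplus Q$.
\end{lemma}

\begin{proof}
There is an exact sequence $H_1(\Gamma)\to H_1(Y_T)\to Q\to0$. Along the side $ij$ the colours alternate between $e_i$ and $e_j$. Combining the relations \eqref{eq:R2} for its five edges gives
\[
[P_i,\ep]-[P_i,\ep+e_j]=[P_j,\ep]-[P_j,\ep+e_i].
\]
So the boundary of each square of $\widetilde Y$ is null-homologous in $Y_T$, and the first map factors through $H_1(\widetilde Y)\cong\ZZ_2$. Counting edges labelled $P_1$ modulo $2$ defines a homomorphism $H_1(Y_T)\to\ZZ_2$. By Remark~\ref{rem:RP3}, it is a left inverse of $H_1(\widetilde Y)\to H_1(Y_T)$.
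\end{proof}

Counting modulo $2$ the edges labelled by each side point and each inner point defines an exact sequence
\begin{equation}\label{eq:parity}
0\longrightarrow Q'\longrightarrow Q\longrightarrow\ZZ_2^{100}\longrightarrow0 .
\end{equation}

\begin{lemma}\label{lem:even}
The group $Q'$ is isomorphic to $G_T$.
\end{lemma}

\begin{proof}
Once the symbols $[P_i,\ep]$ are set to zero, the relations \eqref{eq:R2} along the sides are equivalent to the relations
\[
[p,\ep+e_j]=[p,\ep],
\]
where $p$ is a side point of $ij$ with $\bar p=e_i$. Modulo these and \eqref{eq:R1}, the symbols $[p,\ep]$ generate the free group $A_p$, with $y_p^k=[p,e_k]$. For an inner point $v$, let $A_v\cong\ZZ^4$ be generated by the $[v,\ep]$ modulo \eqref{eq:R1}. For a corner put $A_v=0$. In each case let $D_v\subset A_v$ consist of the elements with even coefficient sum. Then $Q$ is the quotient of $\bigoplus A_v$ by the relations \eqref{eq:R2} with $vw$ in a face $f$ and $\ep\notin V_f$. These relations lie in $\bigoplus D_v$, so $Q'$ is the quotient of $\bigoplus D_v$ by the same relations.

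Fix $f=ijk$, with complementary indices $(l,m)$. Let $U\subset V_f$ be the subspace with non-zero elements
\[
u_i=e_j+e_k,\qquad u_j=e_i+e_k,\qquad u_k=e_i+e_j .
\]
Then $V_f=U\oplus\langle\bar v\rangle$ for each lattice point $v\in f$. An edge $vw$ belongs to a Kempe chain of type $(f,i)$ exactly when $\bar v+\bar w=u_i$. For $v\in f$ and $u\in U$, define elements of $A_v$ by
\[
x_v(u)=[v,e_l+u],\qquad\rho_v(u)=x_v(0)+x_v(u),\qquad\Sigma_v=\sum_{t\in U}x_v(t).
\]
Both sides of \eqref{eq:R2} change sign when $\bar v$ is added to $\ep$, so we may take $\ep=e_l+t$ with $t\in U$. Putting $u=\bar v+\bar w$, the relation reads $x_v(t)+x_v(t+u)=x_w(t)+x_w(t+u)$. As $t$ varies we obtain two relations, which are together equivalent to
\begin{equation}\label{eq:rho}
\Sigma_v=\Sigma_w,\qquad\rho_v(\bar v+\bar w)=\rho_w(\bar v+\bar w).
\end{equation}
We also have the identity
\begin{equation}\label{eq:sum}
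\rho_v(u_i)+\rho_v(u_j)+\rho_v(u_k)=\Sigma_v+2x_v(0).
\end{equation}

If $v$ is inner, the $x_v(u)$ are a basis of $A_v$. By \eqref{eq:sum}, the elements $\Sigma_v$, $\rho_v(u_i)$, $\rho_v(u_j)$, $\rho_v(u_k)$ are then a basis of $D_v$. If $p$ is a side point of $ij$ with $a_i(p)$ odd, then
\[
x_p(0)=y_p^l,\quad x_p(u_k)=-y_p^l,\quad x_p(u_i)=[p,e_m+e_i]=-y_p^m,\quad x_p(u_j)=[p,e_m+e_j]=y_p^m .
\]
It follows that
\[
\Sigma_p=0,\qquad\rho_p(u_k)=0,\qquad\rho_p(u_i)=y_p^l-y_p^m,\qquad\rho_p(u_j)=y_p^l+y_p^m .
\]
The first family of relations in \eqref{eq:rho} therefore just kills the generators $\Sigma_v$. The second says that $\rho_v(u_i)$ depends only on the Kempe chain $R$ of type $(f,i)$ through $v$, and likewise for $j$ and $k$. Calling this common value $r_R$, we obtain the presentation in Definition~\ref{def:G}. The equation $\rho_p(u_k)=0$ adds nothing, because the chain of type $(f,k)$ through $p$ contains the whole side $ij$, and hence a corner.
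\end{proof}

\begin{lemma}\label{lem:double}
We have $Q'=2Q$.
\end{lemma}

\begin{proof}
Clearly $2Q\subset Q'$. The group $Q'$ is generated by the elements $\rho_v(u)$ of the ten faces, so it suffices to show that these vanish in $Q/2Q$. Fix a face $f=ijk$. Since $\Sigma_v=0$ in $Q$, equation \eqref{eq:sum} shows that $\rho_v\colon U\to Q/2Q$ is linear.

Let $\sigma$ be a triangle in $f$. Its colours are a basis of $V_f$. By \eqref{eq:rho} there is thus an alternating bilinear form $\omega_\sigma\colon V_f\times V_f\to Q/2Q$ with $\omega_\sigma(\bar v,\bar w)=\rho_v(\bar v+\bar w)$ for all vertices $v,w$ of $\sigma$. By linearity,
\[
\omega_\sigma(\bar v,u)=\rho_v(u)\qquad\text{for all }v\in\sigma\text{ and }u\in U .
\]
Suppose that $\sigma$ and $\sigma'$ share an edge $vw$. Then $\bar v$ and $\bar w$ lie in the radical of $\omega_\sigma-\omega_{\sigma'}$. This difference descends to an alternating form on a one-dimensional space, so it is zero. Hence $\omega=\omega_\sigma$ is independent of $\sigma$. As $\rho_v=0$ at the three corners, the radical of $\omega$ contains $e_i$, $e_j$ and $e_k$. Thus $\omega=0$, and every $\rho_v$ vanishes.
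\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The first assertion follows from Poincar\'e duality, Proposition~\ref{pro:cubes} and the three lemmas. Decompose $Q$ into cyclic groups of infinite or prime power order. Passing to $2Q$ removes the summands $\ZZ_2$, replaces $\ZZ_{2^{k+1}}$ by $\ZZ_{2^k}$, and preserves the isomorphism type of the others. The number of summands $\ZZ_2$ is then determined by $\dim Q/2Q=100$. Finally, $H^1=\operatorname{Hom}(H_1,\ZZ)$.
\end{proof}

\subsection{Application to the standard triangulation}

\begin{proposition}\label{pro:standard}
We have $G_{T_0}\cong\ZZ^{28}$. Hence $H^1(\LL_{T_0},\ZZ)\cong\ZZ^{28}$ and $H^2(\LL_{T_0},\ZZ)\cong\ZZ^{28}\oplus\ZZ_2^{73}$.
\end{proposition}

\begin{proof}
The Kempe chains of type $(f,i)$ are the level sets of $a_i$. The relations therefore do not mix the side points with non-zero coordinates $\{1,4\}$ and those with non-zero coordinates $\{3,2\}$. So $G_{T_0}$ is a direct sum of two groups. In either one, write $s_{ij}^k$ for $s_p^k$, where $p$ is the point of the side $ij$ with $a_i$ odd. Eliminating the $r_R$, the even and odd chains give respectively
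\[
s_{ij}^m=s_{mj}^i,\qquad s_{ij}^m-s_{ij}^l=s_{ik}^m-s_{ik}^l .
\]
By the first relation we may write $s_{ij}^m=z_j^t$, where $t$ is the triple $I\setminus\{i,m\}$. The second relation says that $w_{jk}:=z_j^t-z_k^t$ is independent of the triple $t\supset\{j,k\}$. Choosing one element $j$ in each of the ten triples splits off a free summand $\ZZ^{10}$. What remains is generated by the $w_{jk}=-w_{kj}$ subject to $w_{jk}+w_{kl}+w_{lj}=0$, and is isomorphic to $\ZZ^4$. Each of the two groups is thus $\ZZ^{14}$.
\end{proof}

\begin{remark}\label{rem:cocycle}
The non-vanishing of $H^1(\LL_{T_0},\ZZ)$ can be seen directly. The character $\chi(\ep)=(-1)^{\ep_1}$ of $V$ satisfies $\chi(\bar v)=(-1)^{a_1(v)-1}$. Set $\phi[v,\ep]=\chi(\ep)$ if $a_1(v)=2$, and $\phi[v,\ep]=0$ otherwise. Then $\phi$ respects \eqref{eq:R1}. If $a_1(v)=a_1(w)=2$, it takes the value $2\chi(\ep)$ on both sides of \eqref{eq:R2}. If $a_1(v)=2\neq a_1(w)$, then $a_1(w)\in\{1,3\}$ and it vanishes on both sides. So $\phi$ is a non-zero integral cocycle. It vanishes on the connected spanning graph $\Gamma$, and hence is not a coboundary.
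\end{remark}

\subsection{The smallest cohomology group}
By Theorem~\ref{thm:general}, the group $H^2(\LL_T,\ZZ)$ always surjects onto $\ZZ_2^{101}$. We show that this bound is attained. From now on we write a lattice point of a face as a string of its three coordinates.

\begin{proposition}\label{pro:minimal}
There is a regular triangulation $T$ with $G_T=0$, and hence with $H^1(\LL_T,\ZZ)=0$ and $H^2(\LL_T,\ZZ)\cong\ZZ_2^{101}$.
\end{proposition}

\begin{proof}
Order the ten sides, and perform stellar subdivisions of the two-skeleton at the side points, one side after another. In each face, order the coordinates so that the side treated first is opposite to $005$. At this stage $005$ is joined to $410,320,230,140$, the point $410$ is joined to $401,302,203,104$, and $140$ is joined to $041,032,023,014$. Now subdivide at $311,113,131$, and then at $212,221,122$. Each of these six points lies in the interior of a triangle when it is inserted. The result uses every lattice point, so it is unimodular. It is regular, since stellar subdivisions preserve regularity.

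Consider a side point $p$ and a face through it. By the list above, the Kempe chain through $p$ associated with its non-zero even coordinate reaches either $005$ or the side opposite to $005$. In both cases it contains a corner. So all $s_p^k$ vanish in $G_T$, and $r_R=0$ whenever $R$ meets the boundary of its face.

An inner point and the vertices of the triangle it subdivides are pairwise adjacent in $T$, so they have four different colours. Each of the three Kempe chains through this point therefore contains an earlier point. By induction every Kempe chain meets the boundary of its face, and $G_T=0$.
\end{proof}

\section{Geometric decompositions}\label{sec:geometry}

A simplicial complex is \emph{flag-no-square} if every set of pairwise adjacent vertices spans a simplex and every cycle of length four has a diagonal. We use the following two results.
\begin{itemize}
\item[(G)] A finite connected cube complex whose vertex links are flag-no-square simplicial complexes is aspherical, and has word hyperbolic fundamental group. This is due to Gromov \cite[\S4.2.C]{Gromov}, see also \cite[Appendix~I.6]{Davis}.
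\item[(P)] A closed orientable aspherical $3$-manifold whose fundamental group does not contain $\ZZ^2$ is hyperbolic. This is a consequence of Perelman's geometrisation theorem, see \cite[Chapter~1]{AFW}.
\end{itemize}

Let $q_{ij}$ be the neighbour of $P_i$ on the side $ij$. Its colour is $e_j$. We call an edge $q_{ij}q_{ik}$ of $T$ a \emph{corner chord} at $P_i$. We call $P_i$ \emph{simple} if all six corner chords at $P_i$ belong to $T$, so that the link of $P_i$ is the complete graph on the four points $q_{ij}$. Let $T^\circ$ be obtained from $T$ by deleting the open star of each simple corner $P_i$, and filling in its link with a tetrahedron $\Theta_i$.

\begin{theorem}\label{thm:geometry}
Suppose that $T$ has $n$ simple corners and that $T^\circ$ is flag-no-square. Then $\LL_T\cong N\,\#\,n\,\RP^3$ for a closed hyperbolic $3$-manifold $N$.
\end{theorem}

\begin{proof}
For a simple corner $P_i$, let $E_i\subset Y_T$ be the union of the closed cubes with a direction labelled $P_i$. It is an interval bundle over the closed surface formed by the midcubes transverse to this direction. This surface has $7$ vertices, $12$ edges and $6$ squares. It is connected, since any two of the squares share a vertex, and so it is $\RP^2$. As $Y_T$ is orientable, $E_i$ is the complement of a ball in $\RP^3$, and $S_i:=\partial E_i$ is a sphere. Distinct $E_i$ meet only in vertices, so slightly thinner copies of them are disjoint. Replacing these by balls gives a closed orientable manifold $N$ with $\LL_T\cong N\,\#\,n\,\RP^3$. Equivalently, $N$ is obtained from the subcomplex $W=Y_T\setminus\bigcup(E_i\setminus S_i)$ by coning off each $S_i$.

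The colours of the four points $q_{ij}$ are a basis of $V$. Let $C_i$ be a four-dimensional cube whose vertex set is a new copy of $V$, with directions labelled by these points. A face of $C_i$ with directions $\tau$ through $\ep$ avoids the two vertices $0$ and $e_i$ if and only if $\ep\notin\langle\tau\rangle+\langle e_i\rangle$. These faces therefore form a copy of $S_i$. Glue each $C_i$ to $W$ along $S_i$. Since $C_i$ is contractible, the resulting cube complex $Y^\circ$ is homotopy equivalent to $N$. A word hyperbolic group does not contain $\ZZ^2$. So by (G) and (P) it suffices to show that the links of $Y^\circ$ are flag-no-square.

The links of the two new vertices of $C_i$ are tetrahedra. The link of an old vertex $\ep$ is the subcomplex $K^\circ_\ep\subset T^\circ$ obtained from $K_\ep$ by replacing the open star of each simple corner $P_i\in K_\ep$ with $\Theta_i$. For a face $f$, let $f^\circ$ be the disc obtained by cutting off its triangles at simple corners. Its boundary is a cycle of length at least $12$. By the definition of $K_\ep$:
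\begin{enumerate}
\item if $K_\ep^\circ$ contains a vertex of $\Theta_i$, then it contains $\Theta_i$;
\item if $K_\ep^\circ$ contains an edge of $f^\circ$ which is not in $\partial f^\circ$, then it contains $f^\circ$.
\end{enumerate}

A set of at least three pairwise adjacent vertices of $K^\circ_\ep$ spans a simplex of $T^\circ$. This simplex lies in some $\Theta_i$, or is a triangle of some $f^\circ$. In the second case one of its edges is not in $\partial f^\circ$. By (1) and (2) the simplex lies in $K^\circ_\ep$.

Let $abcd$ be a cycle in $K^\circ_\ep$. It has a diagonal in $T^\circ$, say $ac$, and then $abc$ and $acd$ are triangles of $T^\circ$. Suppose that $ac\notin K^\circ_\ep$. By (1), neither triangle lies in any $\Theta_i$, so $abc$ lies in some $f^\circ$. By (2), both $ab$ and $bc$ lie in $\partial f^\circ$. Hence $ac$ is an interior edge of $f^\circ$, and $acd\subset f^\circ$ as well. Applying (2) again, the whole cycle lies in $\partial f^\circ$, which is impossible.
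\end{proof}

The hypothesis of Theorem~\ref{thm:geometry} can be verified using the following lemma.

\begin{lemma}\label{lem:fns}
The complex $T^\circ$ is flag-no-square provided that:
\begin{itemize}
\item[(a)] every edge of $T$ without an inner endpoint lies in a side or is a corner chord, and the corner chords at each non-simple corner are pairwise disjoint;
\item[(b)] in each face, all inner points have valence at least $6$, except for at most two of valence $5$;
\item[(c)] any two non-adjacent lattice points of a side have a common inner neighbour in at most one face.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $Z$ is a cycle in $T^\circ$ which either has length three and bounds no triangle, or has length four and no diagonal.

Assume first that $Z$ lies in a face. Each vertex $z\in Z$ then lies in $t_z\geq2$ triangles of the disc enclosed by $Z$. Euler's formula gives
\[
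\sum_v(6-\deg v)+\sum_{z\in Z}(3-t_z)=6,
\]
where $v$ runs over the interior vertices of the disc. By (b) the first sum is at most $2$. Hence $Z$ has length four and all $t_z=2$. The four triangles on the edges of $Z$ then have a common vertex of valence four, contradicting (b).

Assume next that $Z$ has no inner vertex. By (a), the graph of $T^\circ$ on the non-inner points consists of five clusters joined by paths of length three. A cluster is either the one-skeleton of some $\Theta_i$, or a corner joined to its four neighbours $q_{ij}$ together with disjoint chords. In this graph every $3$-cycle bounds a triangle and every $4$-cycle has a diagonal, a contradiction.

In the remaining case $Z=vpwp'$, where $v$ is an inner point of a face $f=ijk$, the points $p,p'\in\partial f$ are not adjacent, and $w\notin f$. If $w$ is inner, then $p$ and $p'$ lie on the common side of two faces, contradicting (c). Otherwise (a) shows that, after renaming indices, $w=q_{il}$ and $p,p'\in\{P_i,q_{ij},q_{ik}\}$. As $p$ and $p'$ are not adjacent, they are $q_{ij}$ and $q_{ik}$, and $P_i$ is not simple. But then two corner chords meet at $w$, contradicting (a).

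Finally, consider four or more pairwise adjacent vertices. If one of them were inner, they would lie in one face. This face would then contain the boundary of a tetrahedron, which is impossible. So they lie in a cluster, and span some $\Theta_i$.
\end{proof}

\begin{corollary}\label{cor:standard}
We have $\LL_{T_0}\cong N\,\#\,5\,\RP^3$, where $N$ is a closed hyperbolic $3$-manifold with $H_1(N,\ZZ)\cong\ZZ^{28}\oplus\ZZ_2^{68}$.
\end{corollary}

\begin{proof}
In $T_0$ all five corners are simple and (a) holds. All inner points have valence six, and no two non-adjacent points of a side have a common inner neighbour. Apply Lemma~\ref{lem:fns}, Theorem~\ref{thm:geometry} and Proposition~\ref{pro:standard}.
\end{proof}

\section{A hyperbolic rational homology sphere}\label{sec:family}

\begin{construction}\label{con:family}
Each face can be written uniquely as $f_{i,t}=(i,\,i+t,\,i+3t)$, with $i\in\ZZ/5$ and $t\in\{1,2\}$. We list coordinates in this order. We call the third corner the \emph{apex}, and the opposite side the \emph{base}. Starting from $T_0$, perform in every face the four flips
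\begin{align*}
(410,401)&\to(500,311),&(320,311)&\to(410,221),\\
(140,041)&\to(050,131),&(230,131)&\to(140,221).
\end{align*}
Given a set $J$ of faces, perform one further flip in each face belonging to $J$, namely
\[
(221,212)\to(311,122)\ \text{ in }f_{i,1},\qquad(131,122)\to(221,032)\ \text{ in }f_{i,2}.
\]
We denote the resulting triangulation by $T_J$.
\end{construction}

\begin{theorem}\label{thm:family}
For every $J$, the triangulation $T_J$ is regular and $\LL_{T_J}$ is hyperbolic. Setting $b=10-|J|$, we have
\[
H^1(\LL_{T_J},\ZZ)\cong\ZZ^b,\qquad H^2(\LL_{T_J},\ZZ)\cong\ZZ^b\oplus\ZZ_2^{97-b}\oplus\ZZ_4^4 .
\]
\end{theorem}

We first establish regularity and compute $G_{T_J}$.

\begin{lemma}\label{lem:regular}
Each $T_J$ is regular.
\end{lemma}

\begin{proof}
Define $g$ on $f_{i,1}$ by the left-hand array below, and on $f_{i,2}$ by the right-hand one. The bottom row runs from $500$ to $050$, and the top entry is at $005$.
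\[
\begin{array}{c}
0\\ 20\quad20\\ 30\quad39\quad36\\ 36\quad46\quad54\quad30\\ 20\quad51\quad59\quad45\quad20\\ 0\quad26\quad33\quad33\quad20\quad0
\end{array}
\qquad\qquad
\begin{array}{c}
0\\ 20\quad26\\ 33\quad44\quad33\\ 33\quad53\quad50\quad33\\ 26\quad47\quad58\quad41\quad20\\ 0\quad20\quad30\quad36\quad20\quad0
\end{array}
\]
These definitions agree on the sides. Indeed, the values at side points are $26,33,33,20$ from $P_i$ to $P_{i+1}$, and $20,30,36,20$ from $P_i$ to $P_{i+2}$.

If $vwx$ and $vwx'$ are adjacent triangles of a face, write $x+x'=\lambda v+\mu w$. Strict concavity across $vw$ means that $\lambda g(v)+\mu g(w)-g(x)-g(x')$ is positive. For the thirty interior edges of a face of $T_\varnothing$, this quantity is as follows.
\[
\begin{array}{c|cc||c|cc||c|cc}
vw&f_{i,1}&f_{i,2}&vw&f_{i,1}&f_{i,2}&vw&f_{i,1}&f_{i,2}\\ \hline
500,311&5&1&221,131&16&12&122,032&3&9\\
410,311&18&9&131,041&10&7&212,203&1&9\\
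410,221&1&1&311,302&21&1&212,113&1&14\\
320,221&7&4&311,212&2&9&122,113&11&8\\
230,221&13&22&221,212&0&14&122,023&21&6\\
140,221&1&1&221,122&22&14&203,113&3&4\\
140,131&6&3&131,122&10&0&113,023&1&1\\
050,131&5&1&131,032&1&4&113,104&9&5\\
401,311&4&19&302,212&1&6&113,014&3&17\\
311,221&30&21&212,122&2&1&104,014&1&2
\end{array}
\]
In each face all entries are positive, except for a zero at the edge of the optional flip. The point $122$ is a vertex of the corresponding parallelogram. A small change of $g(122)$, of the appropriate sign, selects either diagonal. Since $122$ is an inner point, this can be done independently in each face.
\end{proof}

\begin{lemma}\label{lem:GJ}
We have $G_{T_J}\cong\ZZ^{10-|J|}\oplus\ZZ_2^4$.
\end{lemma}

\begin{proof}
Let $j=i+t$, and let $p$ be the side point with $(a_i,a_j)=(1,4)$. Denote the basis $s_p^{i+2t},s_p^{i+3t},s_p^{i+4t}$ of $D_p$ by $\alpha_{ij},\beta_{ij},\gamma_{ij}$. We use primed letters for the point with $(a_i,a_j)=(3,2)$.

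First let $J=\varnothing$. The four flips are symmetric in the first two coordinates, so $T_\varnothing$ is invariant under the affine group of $\ZZ/5$. This group acts transitively on faces with a marked end of the base. It is thus enough to list the Kempe chains for the first and third coordinates of the face $(0,1,3)$. Those for the third coordinate are its level sets. Those for the first coordinate are the side on which it vanishes, the points $320$ and $401$, and
\[
R_1=\{500,311,302\},\quad R_2=\{410,230,221,212,203\},\quad R_3=\{140,131,122,113,104\}.
\]
Eliminate the generators $r_R$. The relations of $G_{T_\varnothing}$ are then the images under the affine group of
\begin{gather}
\beta'_{03}=\gamma'_{03},\qquad\beta_{10}=\beta'_{10}=\gamma'_{30},\label{eq:beta}\\
\gamma_{01}-\alpha_{01}=\beta_{03}-\gamma_{03},\label{eq:gamma}\\
\beta_{30}-\alpha_{30}=\alpha_{31}-\beta_{31},\qquad\alpha_{03}=\alpha_{13},\label{eq:alpha}
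\end{gather}
and of the primed version of \eqref{eq:alpha}. Here \eqref{eq:beta} comes from $R_1$ and $R_2$, \eqref{eq:gamma} from $R_3$, and \eqref{eq:alpha} from the third coordinate.

The relations \eqref{eq:beta} say that $\beta_{ij}=\beta'_{ij}=\gamma'_{ij}$ and $\beta_{j+t,j}=\beta_{j+3t,j}$. Since $3$ generates $(\ZZ/5)^\times$, the common value depends only on $j$, and we call it $\beta_j$. For fixed $j$, any one of the four relations $\beta_{j+t,j}=\beta_{j+3t,j}$ follows from the other three.

Put $\hat\alpha_{ij}=\alpha_{ij}-\beta_j$, and define $\hat\alpha'_{ij}$ and $\hat\gamma_{ij}$ in the same way. Then \eqref{eq:alpha} becomes
\[
\hat\alpha_{i,i+t}=-\hat\alpha_{i,i-t},\qquad\hat\alpha_{j+t,j}=\hat\alpha_{j-t,j}.
\]
These relations arrange the twenty generators $\hat\alpha_{ij}$ into two cycles of length ten, one for $t=\pm1$ and one for $t=\pm2$. Each cycle carries five minus signs, so the $\hat\alpha_{ij}$ contribute $\ZZ_2^2$. The same holds for the $\hat\alpha'_{ij}$. Finally, \eqref{eq:gamma} becomes
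\[
\hat\gamma_{i,i+t}+\hat\gamma_{i,i+3t}=\hat\alpha_{i,i+t}.
\]
For fixed $i$, the alternating sum of these relations over $t=1,3,4,2$ is a consequence of $\hat\alpha_{i,i+t}=-\hat\alpha_{i,i-t}$. So any one of the four is redundant, and the other three eliminate all the $\hat\gamma_{ij}$ except $\hat\gamma_{i,i+3}$. Hence $G_{T_\varnothing}$ is the direct sum of $\ZZ_2^4$ and the free abelian group on the ten elements $\beta_i$ and $\hat\gamma_{i,i+3}$.

The optional flips only change Kempe chains for the first coordinate. The flip in $f_{i,1}$ joins $R_3$ to $R_1$, which adds the relation $\hat\gamma_{i,i+3}=0$. It also splits $\{212,203\}$ off from $R_2$, which removes the relation $\beta_{i+1,i}=\beta_{i+3,i}$. The flip in $f_{i,2}$ joins $R_2$ to the side on which the first coordinate vanishes, which adds the relation $\beta_i=0$. It also splits $R_3$, which removes one of the four relations among the $\hat\gamma_{ij}$ for this $i$. For each $i$ at most one relation is removed from each set of four, so the removals have no effect. Thus each face in $J$ kills exactly one of the ten free generators, and different faces kill different generators.
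\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Regularity is Lemma~\ref{lem:regular}. The cohomology groups follow from Lemma~\ref{lem:GJ} and Theorem~\ref{thm:general}. It remains to check the conditions of Lemma~\ref{lem:fns}.

The only interior edge of a face without an inner endpoint is the corner chord $(104,014)$ at the apex. The corner $P_k$ is the apex of the two faces $\{k,k\pm1\}$ and $\{k,k\pm2\}$, whose chords are disjoint. So (a) holds and no corner is simple.

In $T_\varnothing$ the point $221$ has valence eight, and the other inner points have valence six. An optional flip lowers the valences of two points by one. So (b) holds.

The non-adjacent pairs on a side with a common inner neighbour are $\{500,302\}$, $\{050,032\}$, and pairs of side points of the base. A side $ij$ is the base of one face, and its other two faces have apexes $P_i$ and $P_j$. The pairs arising from these three faces contain no corner, the corner $P_j$, and the corner $P_i$ respectively. They are therefore distinct, and (c) holds. Theorem~\ref{thm:geometry}, with $n=0$, now shows that $\LL_{T_J}$ is hyperbolic.
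\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} H.~Arg\"uz and T.~Prince, \emph{On the cohomology groups of real Lagrangians in Calabi--Yau threefolds}, arXiv:2002.03957.

\bibitem{AP19} H.~Arg\"uz and T.~Prince, \emph{Real Lagrangians in Calabi--Yau threefolds}, Proc. London Math. Soc. \textbf{121} (2020), 287--311.

\bibitem{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics, 2015.

\bibitem{B} V.~Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3} (1994), 493--535.

\bibitem{CC} L.~Cai and S.~Choi, \emph{Integral cohomology groups of real toric manifolds and small covers}, arXiv:1604.06988.

\bibitem{CBM3} R.~Casta\~no-Bernard and D.~Matessi, \emph{Lagrangian 3-torus fibrations}, J. Differential Geom. \textbf{81} (2009), 483--573.

\bibitem{CBM} R.~Casta\~no-Bernard and D.~Matessi, \emph{The fixed point set of anti-symplectic involutions of Lagrangian fibrations}, Rend. Semin. Mat. Univ. Politec. Torino \textbf{68} (2010), 235--250.

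\bibitem{CBMS} R.~Casta\~no-Bernard, D.~Matessi and J.~Solomon, \emph{Symmetries of Lagrangian fibrations}, Adv. Math. \textbf{225} (2010), 1341--1386.

\bibitem{CPS} S.-K.~Chiu, D.~Platt and C.~Spicer, \emph{Nowhere-vanishing harmonic 1-forms on real loci of K3-fibred Calabi--Yau 3-folds}, arXiv:2606.31224.

\bibitem{Davis} M.~Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{DJ} M.~Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{DJS} M.~Davis, T.~Januszkiewicz and R.~Scott, \emph{Nonpositive curvature of blow-ups}, Selecta Math. \textbf{4} (1998), 491--547.

\bibitem{Gromov} M.~Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, MSRI Publ. \textbf{8}, Springer, 1987, 75--263.

\bibitem{Gross} M.~Gross, \emph{Topological mirror symmetry}, Invent. Math. \textbf{144} (2001), 75--137.

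\bibitem{MakR} C.~Y.~Mak and H.~Ruddat, \emph{Tropically constructed Lagrangians in mirror quintic threefolds}, arXiv:1904.11780.

\bibitem{M} D.~Matessi, \emph{On real Calabi--Yau threefolds twisted by a section}, arXiv:2302.05357.

\bibitem{MR1} D.~Matessi and A.~Renaudineau, \emph{Mirror symmetry for tropical hypersurfaces and patchworking}, arXiv:2407.13611.

\bibitem{MR2} D.~Matessi and A.~Renaudineau, \emph{First Betti number of real Calabi--Yau hypersurfaces: examples}, arXiv:2511.23020.

\end{thebibliography}

\end{document}
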